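\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
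\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[NLS concentrated on a curve]{The NLS concentrated on a curve in dimension three:\\ global flow and blow-up for every power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger equation in $\R^3$ with a power nonlinearity concentrated on an arbitrary smooth closed curve. The model is energy-supercritical for every power. We prove that it is nevertheless locally well-posed, and that the existence of singular solutions depends only on the sign of the coupling. In the defocusing case all solutions are global and the flow is Lipschitz on $L^2$. In the focusing case every solution below an explicit energy threshold blows up in finite time, with no assumption of symmetry or finite variance. The constant in the threshold is optimal, and data with arbitrarily short lifespan are dense in the energy space.
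\end{abstract}

\maketitle

\section{Introduction}

A Schr\"odinger equation with concentrated nonlinearity describes a wave that propagates freely, except on a small set where it interacts with itself. The theory is well developed when this set is a point: see \cite{AT} for the line, \cite{ADFT1,ADFT2} for three-dimensional space, \cite{CCT,ACCT} for the plane, and the review \cite{T}. On the line and in space there is a critical power, below which all solutions are global. In the plane there is none, as was shown by Adami, Carlone, Correggi and Tentarelli \cite{ACCT}.

Much less is known when the set has positive dimension. The closest result is due to Finco, Tentarelli and Teta \cite{FTT}. For a nonlinearity concentrated on a sphere of $\R^3$, they prove local well-posedness, and global existence either for small data or, in the defocusing case, under a restriction on the power.

The remaining possibility in $\R^3$ is a curve, that is, a thin nonlinear wire. Linear interactions supported on curves have long been understood \cite{Te,P,EK,BFKLR}. To our knowledge the nonlinear problem has been open, even locally in time.

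There are two obstacles. First, the wave function has a logarithmic singularity on the curve, whose coefficient, the \emph{charge}, is a function of time and arclength. It does not solve a scalar Volterra equation, as it does for a point, and a general curve allows no separation of variables. Second, the energy of the linear problem controls only a logarithmic derivative of the charge in $L^2$, hence no $L^p$ norm with $p>2$. In this sense \emph{every power is energy-supercritical}. We recall that for the standard NLS supercritical powers can produce singularities even in the defocusing case \cite{MRRS}.

In the present paper we settle local well-posedness, global existence and existence of blow-up for every smooth closed curve and every power. Defocusing solutions are always global, and for short curves they scatter. Focusing solutions blow up as soon as their energy is below a threshold, and such solutions can be found arbitrarily close to any state of finite energy.

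The well-posedness theory rests on one estimate. The operator which links the charge to the regular part of the wave function has a real part that grows logarithmically at high energy, uniformly up to the continuous spectrum (Proposition \ref{pro:coerc}). This makes the charge a smooth observable in the sense of Kato \cite{K1}, so that the nonlinearity can be treated as a feedback, as in the theory of well-posed linear systems \cite{TW}. In the defocusing case the feedback is monotone, and the estimates become independent of the size of the solution.

Blow-up is proved by the convexity argument of Glassey \cite{G}, with a bounded weight as in \cite{OT}. Our weight is the squared distance from the curve. The inequality we obtain is a counterpart of the planar virial identity of \cite{ACCT}: it has the same anomalous term, and the planar threshold found there reappears as an energy per unit length.

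\subsection{Organization of the paper}

\begin{itemize}
\item[(i)] Section \ref{sec:set} defines the model and states the results:
\begin{itemize}
\item[-] Theorems \ref{teo:local} and \ref{teo:global}, on local and global well-posedness;
\item[-] Theorem \ref{teo:blow} and Corollary \ref{cor:dense}, on blow-up;
\item[-] Theorem \ref{teo:stand}, on the optimality of the threshold.
\end{itemize}
\item[(ii)] Section \ref{sec:stand} contains the proof of Theorem \ref{teo:stand}.
\item[(iii)] In Section \ref{sec:inertia} we state the formulae for the derivatives of the moment of inertia and draw their consequences.
\item[(iv)] Section \ref{sec:wp} contains the proofs of Theorems \ref{teo:local} and \ref{teo:global}.
\item[(v)] In Section \ref{sec:proofs} we prove the formulae of Section \ref{sec:inertia}.
\end{itemize}

\section{Setting and main results}\label{sec:set}

Let $\Gamma\subset\R^3$ be a $C^\infty$ simple closed curve of length $L$, parametrized by arclength by $\gamma:\R/L\mathbb Z\to\R^3$, and let $d(x):=\mathrm{dist}(x,\Gamma)$. Given $\sigma>0$ and $\beta\in\R$, we study the problem
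\begin{equation}\label{eq:formal}
\left\{
\begin{array}{l}
i\partial_t\psi=-\Delta\psi-q\,\delta_\Gamma,\\[.15cm]
\psi(t,x)=-\dfrac{q(t,s)}{2\pi}\log d(x)-\beta|q(t,s)|^{2\sigma}q(t,s)+o(1),
\end{array}
\right.
\end{equation}
where the expansion holds as $x\to\gamma(s)$ in the normal plane. The equation is \emph{focusing} if $\beta>0$ and \emph{defocusing} if $\beta<0$.

We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and the product of both $L^2(\R^3)$ and $L^2(\Gamma)$; products are linear in the first entry. We use two standard facts: the trace $\tau:H^2(\R^3)\to H^1(\Gamma)$ is bounded and onto, and $C_c^\infty(\R^3\setminus\Gamma)$ is dense in $H^1(\R^3)$.

\subsection{From linear to nonlinear interactions on a curve}

The construction of the linear interaction is classical \cite{P,EK,BFKLR}; we give it in the form that we need. For $|u|\leq L/2$ set $r=r(s,u):=|\gamma(s+u)-\gamma(s)|$. Then
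\begin{equation}\label{eq:chord}
c|u|\leq r\leq|u|,\qquad r=|u|\big(1+u^2h(s,u)\big)\quad\text{with $h$ smooth.}
\end{equation}
For $z\in\C\setminus[0,\infty)$ let $k=\sqrt z$ with $\im k>0$, let $R_z:=(-\Delta-z)^{-1}$, and define the bounded operator $G_z:=(\tau R_{\bar z})^*:L^2(\Gamma)\to L^2(\R^3)$, that is
\[
G_zq(x)=\int_0^L\frac{e^{ik|x-\gamma(s)|}}{4\pi|x-\gamma(s)|}\,q(s)\dd s,\qquad(-\Delta-z)G_zq=q\,\delta_\Gamma .
\]
For H\"older continuous $q$ we also set
\begin{equation}\label{eq:theta}
\Theta(z)q(s):=-\lim_{\ep\to0}\bigg\{\int_{\ep<|u|<L/2}\frac{e^{ikr}}{4\pi r}\,q(s+u)\dd u+\frac{\log2\ep}{2\pi}\,q(s)\bigg\}.
\end{equation}
One has $\Theta(z)=\LL+B(z)$, where
\begin{gather*}
\LL q(s):=\int_{-L/2}^{L/2}\frac{q(s)-q(s+u)}{4\pi|u|}\dd u,\\
B(z)q(s):=-\frac{\log L}{2\pi}\,q(s)-\int_{-L/2}^{L/2}b_z(s,u)\,q(s+u)\dd u,\qquad b_z:=\frac{e^{ikr}}{4\pi r}-\frac1{4\pi|u|}.
\end{gather*}
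The operator $\LL$ is a nonnegative Fourier multiplier with symbol $\frac1{2\pi}\log(1+|n|)+O(1)$, $n\in\mathbb Z$. By \eqref{eq:chord}, $b_z$ and $\partial_sb_z$ are bounded, so $B(z)$ is bounded on $L^2(\Gamma)$ and on $H^1(\Gamma)$. Thus $\Theta(z)$ is a closed operator with domain $\dom(\LL)$, smooth functions are a core, and $\Theta(z)^*=\Theta(\bar z)$. Moreover $G_z-G_{z'}=(z-z')R_zG_{z'}$ takes values in $H^2(\R^3)$, and a comparison of kernels gives
\begin{equation}\label{eq:resolv}
\Theta(z)-\Theta(z')=-\tau(G_z-G_{z'}).
\end{equation}

Let $\D_*$ be the space of all $\psi\in L^2(\R^3)$ such that
\[
-\Delta\psi=\A\psi+q\,\delta_\Gamma\qquad\text{for some }\A\psi\in L^2(\R^3),\ q\in\dom(\LL).
\]
Both $\A\psi$ and the \emph{charge} $q$ are determined by $\psi$. For every $z$ we have the decomposition
\begin{equation}\label{eq:dec}
\psi=\phi_z+G_zq,\qquad\phi_z=R_z(\A-z)\psi\in H^2(\R^3),
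\end{equation}
and by \eqref{eq:resolv} the function
\begin{equation}\label{eq:B}
\B\psi:=\tau\phi_z-\Theta(z)q\in L^2(\Gamma)
\end{equation}
does not depend on $z$. It is the constant term in the expansion of $\psi$ at $\Gamma$ (Lemma \ref{lem:tube}).

The linear interaction of strength $\alpha\in\R$ is the restriction of $\A$ to $\{\B\psi=\alpha q\}$. We denote by $H$ the one with $\alpha=0$; it is self-adjoint (see Section \ref{sec:linear}). The nonlinear model corresponds to $\alpha=-\beta|q|^{2\sigma}$.

\subsection{Setting of the problem and previous results}

Set $N(q):=-\beta|q|^{2\sigma}q$ and
\[
\D:=\big\{\psi\in\D_*:\ q\in L^\infty(\Gamma),\ \B\psi=N(q)\big\}.
\]
This set contains $C_c^\infty(\R^3\setminus\Gamma)$, and the charges of its elements belong to $H^1(\Gamma)$ (Lemma \ref{lem:ell}). The precise form of \eqref{eq:formal} is
\begin{equation}\label{eq:NLS}
i\partial_t\psi=\A\psi,\qquad\psi(t)\in\D,\qquad\psi(0)=\psi_0 .
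\end{equation}
A \emph{solution} on an interval $J$ is a function $\psi\in C^1(J;L^2(\R^3))$ which satisfies \eqref{eq:NLS} and has charge $q\in C(J;C(\Gamma))$. Since $\overline{\psi(-t)}$ is again a solution, it is enough to discuss positive times.

By Proposition \ref{pro:coerc} below we can fix $\lambda\geq1$ such that $\Theta(-\lambda)\geq1$. From now on $G:=G_{-\lambda}$, $\Theta:=\Theta(-\lambda)$ and $\phi:=\phi_{-\lambda}$. The \emph{energy space} is
\[
\V:=\big\{\phi+Gq:\ \phi\in H^1(\R^3),\ q\in\dom(\LL^{1/2})\big\},\qquad
\|\psi\|_\V^2:=\|\nabla\phi\|^2+\lambda\|\phi\|^2+\|\Theta^{1/2}q\|^2 .
\]
Let $\Q$ be the hermitian form with $\Q(\psi,\psi)=\|\psi\|_\V^2-\lambda\|\psi\|^2$. From \eqref{eq:dec}, \eqref{eq:B} and $\la(-\Delta+\lambda)\phi_1,Gq_2\ra=\la\tau\phi_1,q_2\ra$ we obtain the Green formula
\begin{equation}\label{eq:green}
\la\A\psi_1,\psi_2\ra=\Q(\psi_1,\psi_2)+\la\B\psi_1,q_2\ra,\qquad\psi_1,\psi_2\in\D_* .
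\end{equation}
In particular, on $\D_*$ the form $\Q$ does not depend on $\lambda$. The \emph{energy} of $\psi\in\D$ is
\begin{equation}\label{eq:energy}
E(\psi):=\Q(\psi,\psi)-\frac{\beta}{\sigma+1}\int_\Gamma|q|^{2\sigma+2}=\la\A\psi,\psi\ra+\frac{\sigma\beta}{\sigma+1}\int_\Gamma|q|^{2\sigma+2}.
\end{equation}

If the curve is replaced by a straight line and the data are constant along it, \eqref{eq:formal} formally reduces to the planar model with a point nonlinearity. That model is locally well-posed for $\sigma\geq1/2$ \cite{CCT}. When $\beta>0$, its sufficiently regular and localized solutions blow up if their energy is smaller than
\begin{equation}\label{eq:Lambda}
\Lambda:=-\frac{\sigma}{4\pi(\sigma+1)(4\pi\sigma\beta)^{1/\sigma}},
\end{equation}
which is the least energy of its standing waves \cite{ACCT}.

\subsection{Main results}

\begin{teo}[Local well-posedness]\label{teo:local}
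\mbox{}\\
Let $\sigma>0$, $\beta\in\R$ and $\psi_0\in\D$. Then \eqref{eq:NLS} has a unique maximal solution, defined on $[0,T_*)$ with $T_*>0$. The mass $\|\psi(t)\|^2$ and the energy $E(\psi(t))$ are conserved. If $T_*<\infty$, then
\[
\limsup_{t\to T_*}\|q(t)\|_{L^\infty(\Gamma)}=\infty .
\]
\end{teo}

\begin{defi}[Blow-up solutions]
\mbox{}\\
A maximal solution \emph{blows up in finite time} if $T_*<\infty$.
\end{defi}

In the defocusing case this never happens.

\begin{teo}[Global defocusing flow]\label{teo:global}
\mbox{}\\
Let $\sigma>0$ and $\beta\leq0$.
\begin{enumerate}[(i)]
\item Every solution of \eqref{eq:NLS} is global.
\item There is $\mu_0\geq0$, depending only on $\Gamma$, such that any two solutions satisfy
\begin{equation}\label{eq:lip}
\|\psi(t)-\tilde\psi(t)\|\leq C_\sigma e^{\mu_0|t|}\|\psi(0)-\tilde\psi(0)\|,\qquad C_\sigma:=(1+16\sigma+8\sigma^2)^{1/2}.
\end{equation}
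Hence the flow extends uniquely to a continuous group $S(t)$ of Lipschitz maps of $L^2(\R^3)$.
\item If $\Gamma=R\,\Gamma_0$, with $R>0$ small enough depending only on the curve $\Gamma_0$, then one can take $\mu_0=0$, and $e^{itH}S(t)\psi_0$ converges in $L^2(\R^3)$ as $t\to\pm\infty$, for every $\psi_0\in L^2(\R^3)$.
\end{enumerate}
\end{teo}

In the focusing case, on the contrary, blow-up occurs for all powers.

\begin{teo}[Blow-up criterion]\label{teo:blow}
\mbox{}\\
Let $\sigma>0$ and $\beta>0$. There is a constant $c_\Gamma$, depending only on $\Gamma$ and satisfying $c_{R\Gamma}=R^{-2}c_\Gamma$, such that the solution issued from any $\psi_0\in\D$ with
\begin{equation}\label{eq:cond}
E(\psi_0)+c_\Gamma\|\psi_0\|^2<\Lambda L
\end{equation}
blows up in finite time. If $D>0$ is the difference between the two sides of \eqref{eq:cond}, then
\begin{equation}\label{eq:life}
T_*\leq C_\Gamma\big(D^{-1}\|\psi_0\|_\V^2+D^{-1/2}\|\psi_0\|\big).
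\end{equation}
\end{teo}

The proof uses the moment of inertia with respect to the curve,
\begin{equation}\label{eq:inertia}
\I(t):=\int_{\R^3}a(x)\,|\psi(t,x)|^2\dd x ,
\end{equation}
where $a\geq0$ is a bounded weight equal to $d^2$ near $\Gamma$. Its properties are stated in Section \ref{sec:inertia}, and the theorem follows from them at once.

\begin{proof}[Proof of Theorem \ref{teo:blow}]
By Corollary \ref{cor:concave}, $\ddot\I\leq-8D$, so that
\[
0\leq\I(t)\leq\I(0)+\dot\I(0)\,t-4Dt^2,\qquad t\in[0,T_*).
\]
Therefore $T_*\leq|\dot\I(0)|/(4D)+\sqrt{\I(0)/(4D)}$. Finally $\I(0)\leq C\|\psi_0\|^2$, while $|\dot\I(0)|\leq C\|\psi_0\|_\V^2$ by Lemma \ref{lem:cacc} and Proposition \ref{pro:first}.
\end{proof}

\begin{rem}[Finite variance]
\mbox{}\\
No decay of the datum beyond $L^2$ is required. For the standard cubic NLS in $\R^3$ the analogous statement is difficult and very recent \cite{Y}. Here it comes at no cost, because the equation is linear in the region where the weight is cut off.
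\end{rem}

Condition \eqref{eq:cond} is met near every state of finite energy. In particular, no smallness assumption in $\V$ prevents blow-up, however small $\sigma$ is.

\begin{cor}[Density of blow-up data]\label{cor:dense}
\mbox{}\\
Let $\sigma>0$ and $\beta>0$. Every $\psi\in\V$ is the limit in $\V$ of a sequence of data $\psi_n\in\D$ whose lifespans tend to zero.
\end{cor}

Our last result concerns \emph{standing waves}, namely solutions of the form $e^{i\omega t}u(x)$. It shows that $\Lambda$ cannot be replaced in \eqref{eq:cond} by any larger constant.

\begin{teo}[Standing waves at the threshold]\label{teo:stand}
\mbox{}\\
Let $\sigma>0$, $\beta>0$, and let $\Gamma$ be a circle of radius $R$. For $R$ large there is a standing wave, with profile $u_R\in\D$, such that
\[
\lim_{R\to\infty}\frac{E(u_R)+c_\Gamma\|u_R\|^2}{L}=\Lambda .
\]
\end{teo}

\section{Standing Waves}\label{sec:stand}

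In this section $\Gamma$ is a circle of radius $R$, so that $L=2\pi R$ and $r=2R\sin(|u|/2R)$. By rotation invariance, $\Theta(-\omega)$ acts on constants as multiplication by a real number $\theta_R(\omega)$.

\begin{proof}[Proof of Theorem \ref{teo:stand}]
Let $\omega>0$, let $q>0$ be a constant and set $u_R:=G_{-\omega}q$. Then $\A u_R=-\omega u_R$ and $\B u_R=-\theta_R(\omega)q$. Hence $e^{i\omega t}u_R$ is a solution if and only if
\begin{equation}\label{eq:sw}
\beta q^{2\sigma}=\theta_R(\omega).
\end{equation}
Since $r\geq2|u|/\pi$ and $0\leq|u|-r\leq|u|^3/(24R^2)$, dominated convergence in \eqref{eq:theta} gives, as $R\to\infty$,
\[
\theta_R(\omega)\to-\frac1{2\pi}\lim_{\ep\to0}\bigg\{\int_\ep^\infty\frac{e^{-\sqrt\omega u}}{u}\dd u+\log2\ep\bigg\}=\frac1{2\pi}\Big(\log\frac{\sqrt\omega}2+\gamma_E\Big),
\]
where $\gamma_E$ is Euler's constant. We choose $\omega$ so that this limit equals $1/(4\pi\sigma)$. Then \eqref{eq:sw} is solvable for $R$ large, and $q^2\to\xi:=(4\pi\sigma\beta)^{-1/\sigma}$.

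The kernel of $(-\Delta+\omega)^{-2}$ is $e^{-\sqrt\omega|x|}/(8\pi\sqrt\omega)$, whence
\[
\frac{\|u_R\|^2}L=\frac{q^2}{8\pi\sqrt\omega}\int_{-\pi R}^{\pi R}e^{-\sqrt\omega r}\dd u\to\frac{\xi}{4\pi\omega}.
\]
By \eqref{eq:energy},
\[
\frac{E(u_R)}L=-\omega\frac{\|u_R\|^2}L+\frac{\sigma\beta}{\sigma+1}q^{2\sigma+2}\to-\frac\xi{4\pi}+\frac{\xi}{4\pi(\sigma+1)}=\Lambda .
\]
As $c_\Gamma=O(R^{-2})$, the proof is complete.
\end{proof}

\begin{rem}[Long curves]
\mbox{}\\
If $\omega<4e^{-2\gamma_E}$ and $R$ is large, then $\theta_R(\omega)<0$, so \eqref{eq:sw} is solvable for $\beta<0$. The resulting standing wave does not scatter, because $u_R$ is not an eigenfunction of $H$. Thus some restriction on the curve is necessary in Theorem \ref{teo:global}(iii).
\end{rem}

\section{Moment of Inertia}\label{sec:inertia}

We first define the weight. Let $d_0$ be one half of the largest radius of an embedded normal tube around $\Gamma$; in particular $d_0|\gamma''|\leq1/2$. Fix a smooth nonincreasing function $\zeta$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$, and set
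\[
a:=f(d),\qquad f(\varrho):=\int_0^\varrho2y\,\zeta(y/d_0)\dd y,\qquad c_\Gamma:=\tfrac18\|\Delta^2a\|_{L^\infty}.
\]
The function $a$ is smooth, equals $d^2$ near $\Gamma$ and is constant for $d\geq d_0$. Clearly $c_{R\Gamma}=R^{-2}c_\Gamma$. At a point $\gamma(s)+d\,n$ of the tube, with $n$ a unit normal, the eigenvalues of the Hessian $D^2a$ are
\[
f''(d),\qquad\frac{f'(d)}d,\qquad-\frac{f'(d)\,\gamma''(s)\cdot n}{1-d\,\gamma''(s)\cdot n}.
\]
Since $f''\leq2$ and $0\leq f'(d)\leq2d$, it follows that
\begin{equation}\label{eq:hess}
D^2a\leq2\,\mathrm{Id}\qquad\text{in }\R^3 .
\end{equation}
We also have $|\nabla a|\leq C\eta$, where $\eta:=\min(d,1)$. The next lemma shows that this vanishing compensates the singularity of $\nabla\psi$.

\begin{lem}\label{lem:cacc}
\mbox{}\\
For every $\psi\in\D_*$ one has $\|\eta\nabla\psi\|\leq C(\|\psi\|+\|\A\psi\|)$ and $\|\eta\nabla\psi\|\leq C\|\psi\|_\V$.
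\end{lem}

\begin{proof}
Outside any neighbourhood of $\Gamma$ the function $\psi$ is of class $H^2$ and $-\Delta\psi=\A\psi$. Multiplying by $\eta_\ep^2\bar\psi$, with $\eta_\ep:=(\eta-\ep)_+$, we get
\[
\|\eta_\ep\nabla\psi\|^2\leq\|\A\psi\|\|\psi\|+2\|\eta_\ep\nabla\psi\|\|\psi\| .
\]
The first bound follows as $\ep\to0$. Applied to $Gq$, which satisfies $\A Gq=-\lambda Gq$, it gives $\|\eta\nabla Gq\|\leq C\|q\|$, and hence the second bound.
\end{proof}

\subsection{Derivatives of the moment of inertia}

The next two propositions hold for all $\sigma>0$ and $\beta\in\R$, and for any solution of \eqref{eq:NLS}. They are proved in Section \ref{sec:proofs}.

\begin{pro}[First derivative of $\I$]\label{pro:first}
\mbox{}\\
The function $\I$ is of class $C^1$ and
\[
\dot\I(t)=2\im\int_{\R^3}\bar\psi\,\nabla a\cdot\nabla\psi\dd x .
\]
\end{pro}

\begin{pro}[Second derivative of $\I$]\label{pro:second}
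\mbox{}\\
The function $\I$ is of class $C^2$ and
\begin{equation}\label{eq:second}
\ddot\I(t)\leq8E(\psi_0)+8c_\Gamma\|\psi_0\|^2+\int_\Gamma\Big(\frac2\pi|q|^2-\frac{8\sigma\beta}{\sigma+1}|q|^{2\sigma+2}\Big).
\end{equation}
\end{pro}

The origin of the last integral can be seen from a formal computation, which is not used in the proofs. Take a straight wire and the dilation $\psi\mapsto\ell\,\psi(\ell x_\perp,s)$ of the normal planes. The charge is multiplied by $\ell$. Because of the logarithm in \eqref{eq:formal}, the transverse part $\Q_\perp$ of $\Q$ becomes $\ell^2\big(\Q_\perp+\frac{\log\ell}{2\pi}\|q\|^2\big)$. Four times the derivative of the energy at $\ell=1$ is therefore
\[
8\Q_\perp+\frac2\pi\|q\|^2-8\beta\int_\Gamma|q|^{2\sigma+2},
\]
and \eqref{eq:second} results from $\Q_\perp\leq\Q$, up to the term due to curvature and cut-off. The integrand in \eqref{eq:second} is the one found for the planar model in \cite{ACCT}.

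\begin{cor}[Concavity of $\I$]\label{cor:concave}
\mbox{}\\
If $\beta>0$, then $\ddot\I(t)\leq8\big(E(\psi_0)+c_\Gamma\|\psi_0\|^2-\Lambda L\big)$ for all $t\in[0,T_*)$.
\end{cor}

\begin{proof}
The function $y\mapsto\frac2\pi y-\frac{8\sigma\beta}{\sigma+1}y^{\sigma+1}$ on $[0,\infty)$ attains its maximum at $y=(4\pi\sigma\beta)^{-1/\sigma}$, where it equals $-8\Lambda$.
\end{proof}

\subsection{Data satisfying the blow-up condition}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
By a diagonal argument we may assume that $\psi=\phi+Gq$ with $q$ smooth. Let $\chi\not\equiv0$ be a smooth bump function and, for small $\ell>0$, set
\[
p_\ell(s):=\ell^{-\vartheta}\chi(s/\ell),\qquad\frac1{2\sigma+2}<\vartheta<\frac12 .
\]
Choose $\nu\in(0,1-2\vartheta)$. As the symbol of $\LL$ is logarithmic,
\[
\|\Theta^{1/2}p_\ell\|^2\leq C\|p_\ell\|^{2-\nu}\|p_\ell\|_{H^1}^\nu\leq C\ell^{1-2\vartheta-\nu}\to0,\qquad
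\int_\Gamma|p_\ell|^{2\sigma+2}=c\,\ell^{1-(2\sigma+2)\vartheta}\to\infty
\]
as $\ell\to0$.

Let $q_\ell:=q+p_\ell$. Then $\Theta q_\ell+N(q_\ell)\in H^1(\Gamma)$, so this function is the trace of some $\phi_\ell\in H^2(\R^3)$. Adding to $\phi_\ell$ an element of $C_c^\infty(\R^3\setminus\Gamma)$, which does not change the trace, we can ensure that $\|\phi_\ell-\phi\|_{H^1}\leq\ell$. The data $\psi_\ell:=\phi_\ell+Gq_\ell$ belong to $\D$, converge to $\psi$ in $\V$, and satisfy $E(\psi_\ell)\to-\infty$. By \eqref{eq:life} their lifespans tend to zero.
\end{proof}

\section{Proofs of Theorems \ref{teo:local} and \ref{teo:global}}\label{sec:wp}

\subsection{Coercivity at high energy}

The following estimate is the basis of the whole section. It requires no lower bound on $|\im z|$.

\begin{pro}[Real part of $\Theta$]\label{pro:coerc}
\mbox{}\\
There is a constant $C_0$, depending only on $\Gamma$, such that
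\[
\re\la\Theta(z)q,q\ra\geq\Big(\frac{\log_+|z|}{16\pi}-C_0\Big)\|q\|^2
\]
for all $z\in\C\setminus[0,\infty)$ and $q\in\dom(\LL)$.
\end{pro}

\begin{proof}
We may assume that $q$ is smooth. Write $k=k_1+ik_2$, with $k_2>0$. The kernel in \eqref{eq:theta} is symmetric in the two points of the curve, so only its real part contributes to $\re\la\Theta(z)q,q\ra$. From $2|q(s)q(s+u)|\leq|q(s)|^2+|q(s+u)|^2$ we obtain
\begin{equation}\label{eq:schur}
\re\la\Theta(z)q,q\ra\geq-\|q\|^2\limsup_{\ep\to0}\,\sup_s\bigg\{\int_{\ep<|u|<L/2}\frac{e^{-k_2r}|\cos k_1r|}{4\pi r}\dd u+\frac{\log2\ep}{2\pi}\bigg\}.
\end{equation}
By \eqref{eq:chord}, for small $|u|$ we can use $r$ as a variable on each side of $u=0$, with $|\mathrm du|=(1+O(r^2))\dd r$. The remaining values of $u$ give a bounded contribution. Hence, for small $\ep$, the integral in \eqref{eq:schur} is at most
\[
\frac1{2\pi}\int_{\ep/2}^1\frac{e^{-k_2r}|\cos k_1r|}r\dd r+C,
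\]
with $C$ independent of $k$, $s$ and $\ep$.

If $|k|\leq1$, we bound the numerator by $1$, and the claim follows. Let $|k|>1$. The interval $(\ep/2,1/|k|)$ contributes at most $\log(2/\ep)-\log|k|$ to the last integral. For the other interval we claim that
\[
\int_{1/|k|}^1\frac{e^{-k_2r}|\cos k_1r|}r\dd r\leq\frac34\log|k|+C .
\]
If $k_2\geq|k|/\sqrt2$, the left side is bounded. Otherwise $|k_1|\geq|k|/\sqrt2$; we then use
\[
|\cos y|\leq\frac{1+\cos^2y}2=\frac34+\frac{\cos2y}4
\]
and the fact that $\int_{y_1}^{y_2}y^{-1}\cos y\dd y$ is uniformly bounded for $1\leq y_1\leq y_2$.

Altogether, the quantity in braces in \eqref{eq:schur} is at most $-\frac1{8\pi}\log|k|+C$. Since $|k|^2=|z|$, this is the statement.
\end{proof}

A first consequence is an elliptic estimate for the charge.

\begin{lem}\label{lem:ell}
\mbox{}\\
Let $K\geq0$, and let $F:\C\to\C$ be continuous, with $F(0)=0$ and
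\[
\re\big[(F(v)-F(w))\overline{(v-w)}\big]\geq-K|v-w|^2,\qquad v,w\in\C .
\]
If $\psi\in\D_*$ and $\B\psi=F(q)$, then $q\in H^1(\Gamma)$ and $\|q\|_{H^1}\leq C(K,\Gamma)(\|\psi\|+\|\A\psi\|)$.
\end{lem}

\begin{proof}
By Proposition \ref{pro:coerc} there is $z<0$ such that $\Theta(z)\geq K+1$. By \eqref{eq:dec} and \eqref{eq:B},
\[
\Theta(z)q+F(q)=h:=\tau\phi_z,\qquad\|h\|_{H^1}\leq C(\|\psi\|+\|\A\psi\|).
\]
Taking the product with $q$ gives $\|q\|\leq\|h\|$. Let $q^y:=q(\cdot+y)$. Translations commute with $\LL$, and $\|(B(z)q)^y-B(z)q^y\|\leq C|y|\|q\|$ because $\partial_sb_z$ is bounded. Therefore
\[
\big\|\Theta(z)(q^y-q)+F(q^y)-F(q)\big\|\leq|y|\big(\|h'\|+C\|q\|\big).
\]
Taking the product with $q^y-q$, we see that $\|q^y-q\|$ obeys the same bound.
\end{proof}

\subsection{The linear problem}\label{sec:linear}

We start with two observations. First, the space
\begin{equation}\label{eq:graph}
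\big\{(\psi,\A\psi,q,\B\psi):\ \psi\in\D_*\big\}\quad\text{is closed in }L^2(\R^3)^2\times L^2(\Gamma)^2 .
\end{equation}
Indeed, along a convergent sequence the regular parts converge in $H^2$ by \eqref{eq:dec}, so $\Theta q=\tau\phi-\B\psi$ converges, and $\Theta$ is closed. In particular, integrals in time commute with $\A$, with $\B$ and with taking the charge.

Second, $H$ is self-adjoint. It is densely defined, and symmetric by \eqref{eq:green}. Moreover $H+\lambda$ is onto: the equation $(H+\lambda)\psi=v$ is solved by $\phi=R_{-\lambda}v$ and $q=\Theta^{-1}\tau\phi$. This formula also shows that the charge is continuous in the graph norm of $H$.

Given $T>0$, consider the problem
\begin{equation}\label{eq:lin}
i\partial_t\psi=\A\psi,\qquad\B\psi=g,\qquad\psi(0)=\psi_0 .
\end{equation}
A \emph{strong solution} is a function $\psi\in C^1([0,T];L^2)$, with values in $\D_*$, which satisfies \eqref{eq:lin} and for which $q$ and $g$ belong to $C([0,T];L^2(\Gamma))$. A \emph{mild solution} is a pair $(\psi,q)\in C([0,T];L^2)\times L^2(0,T;L^2(\Gamma))$ such that, for every $t$, the function $\int_0^t\psi$ belongs to $\D_*$, has charge $\int_0^tq$, and satisfies
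\begin{equation}\label{eq:mild}
\A\int_0^t\psi=i\big(\psi(t)-\psi_0\big),\qquad\B\int_0^t\psi=\int_0^tg .
\end{equation}
By \eqref{eq:graph}, strong solutions are mild and limits of mild solutions are mild. By \eqref{eq:green}, strong solutions satisfy
\begin{equation}\label{eq:mass}
\frac{\mathrm d}{\mathrm dt}\|\psi\|^2=2\im\la g,q\ra .
\end{equation}

For $\mu>0$ we set $\la g_1,g_2\ra_\mu:=\int_0^Te^{-2\mu t}\la g_1,g_2\ra\dd t$, with norm $\|\cdot\|_\mu$, and
\[
m(\mu):=\inf\big\{\re\la\Theta(\omega+i\mu)q,q\ra:\ \omega\in\R,\ q\in\dom(\LL),\ \|q\|=1\big\}.
\]
Proposition \ref{pro:coerc} shows that $m(\mu)\to\infty$ as $\mu\to\infty$.

\begin{pro}[Linear estimates]\label{pro:lin}
\mbox{}\\
For all $\psi_0\in L^2(\R^3)$ and $g\in L^2(0,T;L^2(\Gamma))$, problem \eqref{eq:lin} has a unique mild solution. If $g=0$, then $\psi=e^{-itH}\psi_0$. If $m=m(\mu)>0$ and $Y:=\int_0^Te^{-2\mu t}|\im\la g,q\ra|\dd t$, then
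\begin{align}
\sup_{t\in[0,T]}e^{-2\mu t}\|\psi(t)\|^2&\leq\|\psi_0\|^2+2Y,\label{eq:est1}\\
m\|q\|_\mu^2+\re\la g,q\ra_\mu&\leq4\|\psi_0\|^2+2\|\psi_0\|\sqrt Y,\label{eq:est2}\\
\|q\|_\mu&\leq\tfrac2m\|g\|_\mu+\sqrt{\tfrac5m}\,\|\psi_0\|.\label{eq:est3}
\end{align}
\end{pro}

\begin{proof}
\emph{Step (i).} If $\psi_0=0$ and $g=0$, then by \eqref{eq:mild} the function $\int_0^t\psi$ is a classical solution of the Schr\"odinger equation for $H$ with zero datum. It therefore vanishes, together with its charge. This proves uniqueness.

\emph{Step (ii).} Let $\psi_0\in\dom(H)$ and $g\in C_c^\infty((0,T);L^2(\Gamma))$, extended by zero to $\R$. The bounded operator $P:=-G\Theta^{-1}$ satisfies $\B Pg=g$ and $\A Pg=-\lambda Pg$. Let $v$ be the classical solution on $\R$ of
\[
i\partial_tv=Hv-\lambda Pg-iP\partial_tg,\qquad v(0)=\psi_0 .
\]
Then $\psi:=Pg+v$ is a strong solution of \eqref{eq:lin} on $\R$. Outside $(0,T)$ it evolves by $e^{-itH}$, so $\psi$, $\A\psi$ and $q$ are bounded on $\R$. Multiplying \eqref{eq:mass} by $e^{-2\mu t}$ and integrating, we get \eqref{eq:est1} and
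\begin{equation}\label{eq:l2}
2\mu\int_0^\infty e^{-2\mu t}\|\psi\|^2\dd t\leq\|\psi_0\|^2+2Y .
\end{equation}

Now let $(\psi^\mu,q^\mu,g^\mu):=e^{-\mu|t|}(\psi,q,g)$. Then
\[
\A\psi^\mu-i\partial_t\psi^\mu-i\mu\psi^\mu=W,\qquad W:=-2i\mu\,\mathbf 1_{\{t<0\}}\psi^\mu .
\]
Since $\|\psi(t)\|=\|\psi_0\|$ for $t<0$, in $L^2(\R\times\R^3)$ we have
\begin{equation}\label{eq:W}
\|W\|^2=2\mu\|\psi_0\|^2,\qquad2\mu\|\psi^\mu\|^2\leq2\|\psi_0\|^2+2Y,
\end{equation}
where we used \eqref{eq:l2}. Take the Fourier transform in time, with kernel $(2\pi)^{-1/2}e^{i\omega t}$, and set $z=\omega+i\mu$. By \eqref{eq:graph}, $(\A-z)\widehat{\psi^\mu}=\widehat W$ for every $\omega$. Hence \eqref{eq:dec} and \eqref{eq:B} read
\[
\widehat{\psi^\mu}=R_z\widehat W+G_z\widehat{q^\mu},\qquad\Theta(z)\widehat{q^\mu}+\widehat{g^\mu}=\tau R_z\widehat W .
\]
Taking the product of the second identity with $\widehat{q^\mu}$ gives
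\[
m\|\widehat{q^\mu}\|^2+\re\la\widehat{g^\mu},\widehat{q^\mu}\ra\leq\|\widehat W\|\,\|G_{\bar z}\widehat{q^\mu}\| .
\]
The symbols of $R_z$ and $R_{\bar z}$ have the same modulus. So, by the first identity,
\[
\|G_{\bar z}\widehat{q^\mu}\|=\|G_z\widehat{q^\mu}\|\leq\|\widehat{\psi^\mu}\|+\mu^{-1}\|\widehat W\| .
\]
We integrate in $\omega$ and use the Plancherel identity and \eqref{eq:W}:
\[
m\|q\|_\mu^2+\re\la g,q\ra_\mu\leq\|\psi_0\|\big(2\|\psi_0\|^2+2Y\big)^{1/2}+2\|\psi_0\|^2 .
\]
This implies \eqref{eq:est2}. As $Y\leq\|g\|_\mu\|q\|_\mu$, we deduce $m\|q\|_\mu^2\leq5\|\psi_0\|^2+2\|g\|_\mu\|q\|_\mu$, and hence \eqref{eq:est3}.

\emph{Step (iii).} The data of Step (ii) are dense. By \eqref{eq:est1} and \eqref{eq:est3}, with $\mu$ large, the linear map $(\psi_0,g)\mapsto(\psi,q)$ extends by continuity to all data. The limits are mild solutions, and the three estimates pass to the limit.
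\end{proof}

\subsection{The nonlinear problem}

\begin{proof}[Proof of Theorem \ref{teo:local}]
For $A>0$ let $N_A(v):=-\beta\min(|v|,A)^{2\sigma}v$. This function is Lipschitz on $\C$, with constant $K=|\beta|(2\sigma+1)A^{2\sigma}$.

\emph{Step (i).} Let $q_0$ be the charge of $\psi_0$ and let $A>\|q_0\|_{L^\infty}$. We show that the truncated problem, with boundary condition $\B\psi=N_A(q)$, has a unique strong solution on any interval $[0,T]$. Fix $\mu$ such that $m=m(\mu)>4K$. Following Kato \cite{K2}, we use a ball of a strong norm with the distance of a weak one. The set
\[
X:=\Big\{p\in H^1(0,T;L^2(\Gamma)):\ p(0)=q_0,\ \|\partial_tp\|_\mu\leq2\sqrt{5/m}\,\|\A\psi_0\|\Big\}
\]
is complete for the distance induced by $\|\cdot\|_\mu$, by weak compactness.

For $p\in X$ the function $g:=N_A(p)$ belongs to $H^1(0,T;L^2(\Gamma))$, with $\|\partial_tg\|_\mu\leq K\|\partial_tp\|_\mu$ and $g(0)=\B\psi_0$. Let $(\psi^1,q^1)$ be the mild solution with initial datum $-i\A\psi_0$ and boundary datum $\partial_tg$, and set
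\[
\psi(t):=\psi_0+\int_0^t\psi^1,\qquad q(t):=q_0+\int_0^tq^1 .
\]
By \eqref{eq:mild}, $\psi(t)\in\D_*$ has charge $q(t)$, $\B\psi(t)=g(t)$ and $\A\psi(t)=i\psi^1(t)$. So $\psi$ is a strong solution of \eqref{eq:lin}. Estimate \eqref{eq:est3} for $q^1$ shows that $q\in X$. The same estimate, for the difference of two solutions with equal initial data, gives
\[
\|q-\tilde q\|_\mu\leq\tfrac2m\|N_A(p)-N_A(\tilde p)\|_\mu\leq\tfrac12\|p-\tilde p\|_\mu .
\]
Thus $p\mapsto q$ is a contraction of $X$, and its fixed point solves the truncated problem. The last inequality also gives uniqueness among all strong solutions.

By Lemma \ref{lem:ell}, $q$ is bounded in $H^1(\Gamma)$ on $[0,T]$. Being continuous with values in $L^2(\Gamma)$, it is continuous with values in $C(\Gamma)$.

\emph{Step (ii).} As long as $\|q\|_{L^\infty}\leq A$, the truncated problem coincides with \eqref{eq:NLS}. This gives local existence. It also gives uniqueness, since any solution on a compact interval solves the truncated problem for $A$ large; in particular its charge belongs to $H^1$ in time with values in $L^2(\Gamma)$.

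Suppose that $T_*<\infty$ and $\|q(t)\|_{L^\infty}\leq A-1$ on $[0,T_*)$ for some $A$. Then $\psi$ coincides with the global solution of the truncated problem. The charge of the latter stays below $A$ slightly beyond $T_*$, which contradicts maximality.

\emph{Step (iii).} The mass is conserved by \eqref{eq:mass}, as $\la N(q),q\ra$ is real. For the energy, let $\psi_\pm:=\psi(t+h)\pm\psi(t)$ and $q_-:=q(t+h)-q(t)$. By \eqref{eq:green}, the increment of $\Q(\psi,\psi)$ between $t$ and $t+h$ is
\[
\re\Q(\psi_+,\psi_-)=\re\la\A\psi_+,\psi_-\ra-\re\big\la N(q(t+h))+N(q(t)),q_-\big\ra .
\]
The function $-\frac\beta{\sigma+1}|v|^{2\sigma+2}$ has gradient $2N(v)$, which is locally Lipschitz. So the increment of the nonlinear part of $E$ cancels the last term, up to $O(\|q_-\|^2)$. Now
\[
\|q_-\|^2\leq|h|\,\bigg|\int_t^{t+h}\|\partial_tq\|^2\bigg|=o(h),\qquad
\frac1h\re\la\A\psi_+,\psi_-\ra\to2\re\la i\partial_t\psi,\partial_t\psi\ra=0 .
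\]
Hence $E(\psi(t))$ has zero derivative at every $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:global}]
\emph{Step (i).} For $\beta\leq0$ the map $N$ is monotone and sectorial:
\begin{equation}\label{eq:sector}
\Big|\im\big[(N(v)-N(w))\overline{(v-w)}\big]\Big|\leq\sigma\re\big[(N(v)-N(w))\overline{(v-w)}\big].
\end{equation}
Inequalities of this type are known, see \cite{OY}. To check \eqref{eq:sector}, note that the real differential $DN(v)$ is symmetric, with eigenvalues $b$ and $(2\sigma+1)b$, where $b=|\beta||v|^{2\sigma}$. Hence, for $y\in\C$,
\[
\big|\im[(DN(v)y)\bar y]\big|\leq\sigma b|y|^2\leq\sigma\re[(DN(v)y)\bar y],
\]
and it suffices to integrate along the segment from $w$ to $v$.

Fix $\mu$ with $m(\mu)\geq1$. The difference of two solutions on $[0,T]$ solves \eqref{eq:lin} with $g=N(q)-N(\tilde q)$. Let
\[
\delta:=\|\psi(0)-\tilde\psi(0)\|,\qquad Z:=\re\la g,q-\tilde q\ra_\mu .
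\]
By \eqref{eq:sector}, $Z\geq0$ and $Y\leq\sigma Z$. Then \eqref{eq:est2} gives $\|q-\tilde q\|_\mu^2+Z\leq4\delta^2+2\delta\sqrt{\sigma Z}$, so that
\begin{equation}\label{eq:smooth}
\|q-\tilde q\|_\mu^2+\tfrac12Z\leq(4+2\sigma)\delta^2 .
\end{equation}
Inserting $Y\leq\sigma Z$ in \eqref{eq:est1}, we obtain \eqref{eq:lip} with $\mu_0=\mu$, as long as both solutions exist.

\emph{Step (ii).} Apply \eqref{eq:lip} to $\tilde\psi=\psi(\cdot+h)$, divide by $h$ and let $h\to0^+$:
\begin{equation}\label{eq:Abound}
\|\A\psi(t)\|\leq C_\sigma e^{\mu_0t}\|\A\psi_0\|,\qquad t\in[0,T_*).
\end{equation}
Since $N$ is monotone, Lemma \ref{lem:ell} applies with $K=0$. So $q$ is bounded in $H^1(\Gamma)\subset L^\infty(\Gamma)$ on bounded time intervals, and $T_*=\infty$ by Theorem \ref{teo:local}. As $\D$ is dense in $L^2(\R^3)$, items (i) and (ii) follow.

\emph{Step (iii).} A change of variables in \eqref{eq:theta} shows that the operator $\Theta(z)$ of the curve $R\,\Gamma_0$ is unitarily equivalent to the operator $\Theta(R^2z)-\frac1{2\pi}\log R$ of $\Gamma_0$. By Proposition \ref{pro:coerc}, if $R$ is small then $m(\mu)\geq1$ for all $\mu>0$. We can thus let $\mu\to0$ in all the preceding estimates.

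Let $\psi_0\in\D$. By \eqref{eq:Abound} and Lemma \ref{lem:ell}, $q$ is bounded on $(0,\infty)\times\Gamma$. By \eqref{eq:smooth} with $\tilde\psi=0$, it is also square integrable there. Hence so is $N(q)$. On $[t_1,t_2]$ the function $\psi(t)-e^{-i(t-t_1)H}\psi(t_1)$ is the mild solution with zero initial datum and boundary datum $N(q)$. Then \eqref{eq:est1} and \eqref{eq:est3} yield
\[
\|e^{it_2H}\psi(t_2)-e^{it_1H}\psi(t_1)\|\leq2\|N(q)\|_{L^2((t_1,t_2)\times\Gamma)},
\]
so $e^{itH}\psi(t)$ converges as $t\to\infty$. The maps $e^{itH}S(t)$ are uniformly Lipschitz, and the convergence extends to all $\psi_0\in L^2(\R^3)$.
\end{proof}

\section{Proofs of Propositions \ref{pro:first} and \ref{pro:second}}\label{sec:proofs}

We remove a thin tube around $\Gamma$, integrate by parts outside it, and let its radius tend to zero.

\subsection{Behaviour near the curve}

For small $\ep>0$ let $\Omega_\ep:=\{d>\ep\}$ and $\Sigma_\ep:=\{d=\ep\}$. We write the points of $\Sigma_\ep$ as $x=\gamma(s)+\ep n$, with $n$ a unit normal to $\Gamma$. The area element of $\Sigma_\ep$ is $\ep(1+O(\ep))\dd\varphi\dd s$, where $\varphi$ is the angle of $n$.

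\begin{lem}\label{lem:tube}
\mbox{}\\
Let $\psi\in\D_*$ have charge $q\in H^1(\Gamma)$. Then, on $\Sigma_\ep$,
\begin{align}
\psi&=-\frac{q(s)}{2\pi}\log\ep+\B\psi(s)+O(\ep^{1/4}),\label{eq:value}\\
\nabla\psi&=-\frac{q(s)}{2\pi\ep}\,n+e_\ep,\qquad\|e_\ep\|_{L^2(\Sigma_\ep)}=O(1).\label{eq:grad}
\end{align}
\end{lem}

\begin{proof}
We write $\psi=\phi+Gq$ and treat the two terms separately.

\emph{Step (i).} Since $H^2(\R^3)\subset C^{0,1/2}$, we have $\phi=\tau\phi+O(\ep^{1/2})$ on $\Sigma_\ep$. Moreover $\Delta d\geq0$ for $0<d\leq d_0$. The divergence theorem in $\Omega_\ep$, applied to $\zeta(d/d_0)|\nabla\phi|^2\nabla d$, then gives $\|\nabla\phi\|_{L^2(\Sigma_\ep)}\leq C\|\phi\|_{H^2}$.

\emph{Step (ii).} Let $\rho:=|x-\gamma(s+u)|$ and $w:=(u^2+\ep^2)^{1/2}$. As $n\perp\gamma'(s)$,
\[
\rho^2=r^2+\ep^2+O(\ep u^2)=w^2\big(1+O(u^2+\ep)\big).
\]
Also $\rho\geq\ep$ and $\rho\geq r-\ep$, so $\rho$ and $w$ are comparable for all $|u|\leq L/2$. Using $x-\gamma(s+u)=\ep n-u\gamma'(s)+O(u^2)$, we find
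\[
\nabla_x\frac{e^{-\sqrt\lambda\rho}}{4\pi\rho}=-\frac{\ep n-u\gamma'(s)}{4\pi w^3}+O(w^{-1}).
\]
We multiply by $q(s+u)=q(s)+O(|u|^{1/2})$ and integrate in $u$. The odd part of the main term drops out, $\int\ep w^{-3}\dd u=2/\ep+O(\ep)$, and the errors are bounded by
\[
C\int\big(w^{-1}+|u|^{1/2}w^{-2}\big)\dd u=O(\ep^{-1/2}).
\]
Hence $\nabla Gq=-q(s)n/(2\pi\ep)+O(\ep^{-1/2})$. Since $\Sigma_\ep$ has area $O(\ep)$, this proves \eqref{eq:grad}.

\emph{Step (iii).} We split the integral defining $Gq(x)$ at $|u|=\ep^{1/2}$. In the outer region $\rho=r(1+O(\ep))$. By \eqref{eq:theta} and the H\"older continuity of $q$, this region contributes
\[
-\Theta q(s)-\frac{q(s)}{2\pi}\log(2\ep^{1/2})+O(\ep^{1/4}).
\]
In the inner region the kernel is $(4\pi w)^{-1}(1+O(\ep))+O(1)$, and the contribution is
\[
\frac{q(s)}{2\pi}\log(2\ep^{-1/2})+O(\ep^{1/4}).
\]
Adding these two terms to $\phi$ and recalling \eqref{eq:B}, we obtain \eqref{eq:value}.
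\end{proof}

\subsection{First and second derivative of $\I$}

We use the operator $\T:=\nabla a\cdot\nabla+\frac12\Delta a$ and the cut-off $\chi_\ep:=1-\zeta(d/\ep)$. By Lemma \ref{lem:cacc}, $\T$ maps $\D_*$ into $L^2(\R^3)$, and $t\mapsto\T\psi(t)$ is continuous along a solution.

\begin{proof}[Proof of Proposition \ref{pro:first}]
As $a$ is bounded and $\psi\in C^1(L^2)$, we have $\dot\I=2\im\la\A\psi,a\psi\ra$. Integrating by parts,
\[
\im\la\A\psi,\chi_\ep a\psi\ra=\im\int\chi_\ep\,\bar\psi\,\nabla a\cdot\nabla\psi+\im\int a\,\bar\psi\,\nabla\chi_\ep\cdot\nabla\psi .
\]
The last term is bounded by $C\int_{\{d<\ep\}}|\psi|\,\eta|\nabla\psi|$, which tends to zero by Lemma \ref{lem:cacc}. Letting $\ep\to0$ gives the statement.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:second}]
\emph{Step (i).} The operator $\T$ is skew-symmetric on $\D_*$. Indeed, inserting $\chi_\ep$ and integrating by parts produces the error $\int(\nabla a\cdot\nabla\chi_\ep)\psi_1\bar\psi_2$, which tends to zero because $\nabla a\cdot\nabla\chi_\ep$ is bounded and supported in $\{d\leq\ep\}$. Hence the real bilinear form $\im\la\T\psi_1,\psi_2\ra$ is symmetric. Since $\dot\I=2\im\la\T\psi,\psi\ra$,
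\[
\dot\I(t+h)-\dot\I(t)=2\im\big\la\T(\psi(t+h)+\psi(t)),\,\psi(t+h)-\psi(t)\big\ra .
\]
Dividing by $h$ and letting $h\to0$, we see that $\I\in C^2$ and
\begin{equation}\label{eq:ddI}
\ddot\I=4\re\la\A\psi,\T\psi\ra .
\end{equation}

\emph{Step (ii).} Fix $t$. In $\Omega_\ep$ the function $\psi$ is of class $H^2$ and $\A\psi=-\Delta\psi$. On $\Sigma_\ep$ the outer normal of $\Omega_\ep$ is $-n$, and $\nabla a=2\ep n$. The Pohozaev identity reads
\begin{multline}\label{eq:poho}
\re\int_{\Omega_\ep}\A\psi\,\overline{\T\psi}=\int_{\Omega_\ep}\Big(D^2a(\nabla\psi,\nabla\bar\psi)-\tfrac14\Delta^2a\,|\psi|^2\Big)\\
+\int_{\Sigma_\ep}\Big(2\ep|\partial_n\psi|^2-\ep|\nabla\psi|^2+\tfrac12\Delta a\,\re(\bar\psi\,\partial_n\psi)-\tfrac14(\partial_n\Delta a)|\psi|^2\Big).
\end{multline}
By Lemma \ref{lem:ell}, applied with $F=N_A$ and $A$ large, $q\in H^1(\Gamma)$. So Lemma \ref{lem:tube} applies, and gives
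\[
\ep\int_{\Sigma_\ep}|\partial_n\psi|^2\to\frac{\|q\|^2}{2\pi},\qquad
\ep\int_{\Sigma_\ep}|\nabla\psi|^2\to\frac{\|q\|^2}{2\pi},\qquad
\int_{\Sigma_\ep}|\psi|^2\to0,
\]
together with $\int_{\Sigma_\ep}|\psi||\partial_n\psi|=O(|\log\ep|)$. As $\Delta a=4+O(\ep)$ on $\Sigma_\ep$, the boundary integral in \eqref{eq:poho} equals
\[
\frac{\|q\|^2}{2\pi}+2\re\int_{\Sigma_\ep}\bar\psi\,\partial_n\psi+o(1).
\]
On the other hand, by \eqref{eq:hess} and Green's identity,
\[
\int_{\Omega_\ep}D^2a(\nabla\psi,\nabla\bar\psi)\leq2\int_{\Omega_\ep}|\nabla\psi|^2=2\re\int_{\Omega_\ep}\A\psi\,\bar\psi-2\re\int_{\Sigma_\ep}\bar\psi\,\partial_n\psi .
\]
The two integrals over $\Sigma_\ep$, which diverge logarithmically, cancel each other. Letting $\ep\to0$ in \eqref{eq:poho}, we get
\[
\re\la\A\psi,\T\psi\ra\leq2\la\A\psi,\psi\ra+\frac{\|q\|^2}{2\pi}+2c_\Gamma\|\psi\|^2 .
\]

\emph{Step (iii).} By \eqref{eq:energy},
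\[
\la\A\psi,\psi\ra=E(\psi)-\frac{\sigma\beta}{\sigma+1}\int_\Gamma|q|^{2\sigma+2}.
\]
Inequality \eqref{eq:second} now follows from \eqref{eq:ddI} and the conservation of mass and energy.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCT} R.~Adami, R.~Carlone, M.~Correggi, L.~Tentarelli, \emph{Blow-up for the pointwise NLS in dimension two: absence of critical power}, J. Differential Equations \textbf{269} (2020), 1--37.

\bibitem{ADFT1} R.~Adami, G.~Dell'Antonio, R.~Figari, A.~Teta, \emph{The Cauchy problem for the Schr\"odinger equation in dimension three with concentrated nonlinearity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{20} (2003), 477--500.

\bibitem{ADFT2} R.~Adami, G.~Dell'Antonio, R.~Figari, A.~Teta, \emph{Blow-up solutions for the Schr\"odinger equation in dimension three with a concentrated nonlinearity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{21} (2004), 121--137.

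\bibitem{AT} R.~Adami, A.~Teta, \emph{A class of nonlinear Schr\"odinger equations with concentrated nonlinearity}, J. Funct. Anal. \textbf{180} (2001), 148--175.

\bibitem{BFKLR} J.~Behrndt, R.~L.~Frank, C.~K\"uhn, V.~Lotoreichik, J.~Rohleder, \emph{Spectral theory for Schr\"odinger operators with $\delta$-interactions supported on curves in $\R^3$}, Ann. Henri Poincar\'e \textbf{18} (2017), 1305--1347.

\bibitem{CCT} R.~Carlone, M.~Correggi, L.~Tentarelli, \emph{Well-posedness of the two-dimensional nonlinear Schr\"odinger equation with concentrated nonlinearity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{36} (2019), 257--294.

\bibitem{EK} P.~Exner, S.~Kondej, \emph{Curvature-induced bound states for a $\delta$ interaction supported by a curve in $\R^3$}, Ann. Henri Poincar\'e \textbf{3} (2002), 967--981.

\bibitem{FTT} D.~Finco, L.~Tentarelli, A.~Teta, \emph{Well-posedness of the three-dimensional NLS equation with sphere-concentrated nonlinearity}, Nonlinearity \textbf{37} (2024).

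\bibitem{G} R.~T.~Glassey, \emph{On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations}, J. Math. Phys. \textbf{18} (1977), 1794--1797.

\bibitem{K1} T.~Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.

\bibitem{K2} T.~Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{46} (1987), 113--129.

\bibitem{MRRS} F.~Merle, P.~Rapha\"el, I.~Rodnianski, J.~Szeftel, \emph{On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations}, Invent. Math. \textbf{227} (2022), 247--413.

\bibitem{OT} T.~Ogawa, Y.~Tsutsumi, \emph{Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation}, J. Differential Equations \textbf{92} (1991), 317--330.

\bibitem{OY} N.~Okazawa, T.~Yokota, \emph{Monotonicity method applied to the complex Ginzburg--Landau and related equations}, J. Math. Anal. Appl. \textbf{267} (2002), 247--263.

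\bibitem{P} A.~Posilicano, \emph{A Krein-like formula for singular perturbations of self-adjoint operators and applications}, J. Funct. Anal. \textbf{183} (2001), 109--147.

\bibitem{T} L.~Tentarelli, \emph{A general review on the NLS equation with point-concentrated nonlinearity}, Commun. Appl. Ind. Math. \textbf{14} (2023).

\bibitem{Te} A.~Teta, \emph{Quadratic forms for singular perturbations of the Laplacian}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 803--817.

\bibitem{TW} M.~Tucsnak, G.~Weiss, \emph{Well-posed systems: the LTI case and beyond}, Automatica \textbf{50} (2014), 1757--1779.

\bibitem{Y} B.~Yang, \emph{Finite-time blowup for the 3D focusing cubic nonlinear Schr\"odinger equation}, preprint arXiv:2611.40675 (2026).

\end{thebibliography}

\end{document}
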